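\documentclass{amsart}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}

\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{introdefinition}{Definition}
\newtheorem*{introexample}{Example}
\newtheorem*{introremark}{Remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\Ga}{\mathbf{G}_a}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fix}{Fix}

\begin{document}

\title[Dynamically affine maps on arbitrary varieties]{Zeta functions of dynamically affine maps on arbitrary varieties}
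\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Byszewski, Cornelissen and Houben proved that the Artin--Mazur zeta function of a dynamically affine map of the projective line in characteristic $p$ is rational or has a natural boundary, and that its tame variant is a root of a rational function. In higher dimension they needed four hypotheses, each of which can fail. We show that over $\overline{\F}_p$ none of them is needed. Both statements hold on every variety, complete or not, and rationality depends only on the underlying isogeny. The main step is a description of the dynamics outside the group, obtained by expanding orbits of arcs in generalised power series.
\end{abstract}

\maketitle

\section{Introduction}

A dynamically affine map is, on a dense open set, a finite quotient of an affine self-map of an algebraic group. The basic examples are power maps, Chebyshev polynomials and Latt\`es maps. We count the periodic points of such maps on varieties of any dimension.

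\subsection{Dynamically affine maps and their boundaries}
Throughout, $K=\overline{\F}_p$. A \emph{variety} is an integral separated $K$-scheme of finite type. Algebraic groups are smooth, connected and commutative unless stated otherwise. For a self-map $f$, let $f_n$ be the number of fixed points of $f^n$. The map is \emph{confined} if every $f_n$ is finite.

\begin{introdefinition}[{\cite[\S 6.8]{Silverman}, \cite{BCH}}]
A confined morphism $f\colon V\to V$ of a variety is \emph{dynamically affine} if there are an algebraic group $G$, a confined isogeny $\sigma$ of $G$, a point $h\in G$ and a finite group $\Gamma\subseteq\Aut(G)$ such that $\Gamma\backslash G$ is a dense open subset of $V$ on which $f$ is induced by $x\mapsto\sigma(x)+h$.
\end{introdefinition}

Nothing is assumed about the \emph{boundary}, the complement of $\Gamma\backslash G$ in $V$. On a curve it is finite. In higher dimension it may contain exponentially many periodic points, and its dynamics need not come from $G$.

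\begin{introexample}
For odd $p$, let $f(t,y)=(t^p,\,2y^p+t^py^{2p})$ on $\A^2$. In the coordinates $t$ and $x=1+ty$ this is the isogeny $(t,x)\mapsto(t^p,x^{2p})$ of $\Gm^2$. The morphism $f$ is not finite. On the boundary line $t=0$ it acts as the endomorphism $y\mapsto 2y^p$ of $\Ga$, which is not a subquotient of $\Gm^2$.
\end{introexample}

\subsection{Zeta functions and earlier work}
The Artin--Mazur zeta function \cite{AM} of a confined map and its tame variant \cite{BC} are
\[
\zeta_f(z)=\exp\sum_{n\geqslant1}f_n\frac{z^n}{n},\qquad
\zeta_f^*(z)=\exp\sum_{p\nmid n}f_n\frac{z^n}{n}.
\]
A series is \emph{root-rational} if some positive power of it lies in $\C(z)$. We say that it has a natural boundary \emph{up to a root-rational factor} if it is the product of a root-rational series and a series whose circle of convergence is a natural boundary. Such a series is not holonomic. The closest earlier results are the following.

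\begin{itemize}[leftmargin=*]
\item[$-$] \emph{The projective line.} Bridy \cite{Bridy} determined when $\zeta_f$ is rational for dynamically affine $f$, and showed that it is transcendental otherwise. Byszewski, Cornelissen and Houben \cite{BCH} replaced transcendence by a natural boundary up to a root-rational factor, and proved that $\zeta_f^*$ is root-rational.
\item[$-$] \emph{Higher dimension.} The same conclusions are reached in \cite{BCH} under four hypotheses. These say that the boundary contributes a rational factor (H1), that inseparable degrees are governed by a valuation (H2), that certain degree sequences have rational zeta functions (H3), and that one of them has a dominant root (H4). They are verified there for multiplication maps on Kummer varieties, and the authors ask how far they are necessary.
\item[$-$] \emph{Endomorphisms of groups.} Here there is no quotient and no boundary. Abelian varieties were studied in \cite{BC}, and Baril Boudreau, Holmes and Nguyen \cite{BHN} removed the dominant root condition in that case. The monograph \cite{BCHbook} counts fixed points on all algebraic groups over $\overline{\F}_p$, commutative or not. Using \cite{BGNS}, it obtains the natural boundary under a dominant root condition.
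\end{itemize}

\subsection{Main results}
Over $\overline{\F}_p$, all four hypotheses can be dropped.

\begin{introtheorem}\label{A}
Let $f\colon V\to V$ be a dynamically affine map on any variety over $\overline{\F}_p$, with underlying isogeny $\sigma$.
\begin{enumerate}[\upshape(i)]
\item If $\zeta_\sigma$ is rational, then so is $\zeta_f$. Otherwise $\zeta_f$ has a natural boundary up to a root-rational factor.
\item The tame zeta function $\zeta_f^*$ is root-rational.
\end{enumerate}
\end{introtheorem}

\begin{introremark}
If $G$ is semiabelian or $G=\Ga$, then $\zeta_\sigma$ is rational exactly when $\sigma$ is \emph{coseparable}, that is, when all $\sigma^n-1$ are separable. This is the condition in \cite{BCH}. It is not the right condition in general, since \cite{BCH} contains a coseparable endomorphism of $\Ga^2$ whose zeta function has a natural boundary.
\end{introremark}

The proof applies to all quotients of $G$ by rational maps and to all their closed invariant subsets. It also gives an exact formula. Call a function $c\colon\Z_{>0}\to\overline{\Q}\subset\C$ \emph{$p$-periodic} if it is bounded and if, for some $M$, the value $c(n)$ depends only on $n\bmod M$ and $v_p(n)$.

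\begin{introtheorem}\label{B}
Let $\sigma$ be a confined isogeny of an algebraic group $G$, let $f\colon V\to V$ be a morphism of a variety, and let $\pi\colon G\dashrightarrow V$ be a dominant rational map with $\pi\sigma=f^m\pi$ for some $m\geqslant1$. Let $C\subseteq V$ be closed, with $f(C)\subseteq C$, and suppose that $g=f|_C$ is confined.
\begin{enumerate}[\upshape(i)]
\item There are finitely many $\lambda_i\in\overline{\Q}^\times$ and $p$-periodic functions $c_i$ such that
\begin{equation}\label{formula}
g_n=\sum_i c_i(n)\lambda_i^n\qquad\text{for all }n\geqslant1.
\end{equation}
\item The function $\zeta_g^*$ is root-rational.
\item The function $\zeta_g$ is rational or has a natural boundary up to a root-rational factor. It is rational if $\zeta_\sigma$ is, and the converse holds if $C=V$ and $\dim V=\dim G$.
\end{enumerate}
\end{introtheorem}

In particular, Theorem~\ref{A} remains true on every birational model, such as a resolution of singularities, on which $f$ is a confined morphism.

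To study an invariant subvariety $W$ of the boundary, we choose an arc in $G$ that tends to the generic point of $W$. Its iterates have expansions in several scales $t^{q^{an}}$. The leading coefficients of these expansions show that the dynamics on $W$ is built from $\sigma$ and powers of Frobenius. The same argument classifies the invariant subvarieties of $G$ itself. For semiabelian varieties that classification is due to Pink and Roessler \cite{PR}, following work of Hrushovski.

Two problems are left open.
\begin{itemize}[leftmargin=*]
\item[$-$] The results of \cite{BCH} hold over every algebraically closed field of characteristic $p$. Ours are proved only over $\overline{\F}_p$, because we use a Frobenius map that commutes with $\sigma$.
\item[$-$] Bridy \cite{Bridy} conjectured that every separable map of $\PP^1(\overline{\F}_p)$ of degree at least two has a transcendental zeta function. Our method does not apply to maps unrelated to a group.
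\end{itemize}

Section~\ref{gen} collects facts about sequences and groups. Section~\ref{deg} treats the boundary, and Section~\ref{quo} reduces the count to finite quotients of subvarieties of groups. The theorems are proved in Section~\ref{proofs}.

\section{Generalities}\label{gen}

\subsection*{Conventions}
Finitely many varieties and maps are always defined over some $\F_q$, and the $q$-Frobenius $F$ then commutes with the maps. We write $F_N$ for the $p^N$-Frobenius when $N$ is sufficiently divisible, and $F_0$ for the identity. A constructible map on a dense subset of a variety becomes a rational map after composition with a power of $F$.

Subvarieties are closed. A subvariety $W$ is \emph{invariant} under $f$ if $f(W)$ is a dense subset of $W$, and \emph{periodic} if it is invariant under an iterate. It then contains periodic points, since $K$-points have finite orbits. If $\pi\sigma=f\pi$ for morphisms $\sigma,f$ and a rational map $\pi$, then $\pi(\sigma^nx)=f^n(\pi x)$ whenever $\pi$ is defined at both $x$ and $\sigma^nx$. We fix a prime $\ell\neq p$ and an isomorphism $\overline{\Q}_\ell\cong\C$.

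An algebraic group $G$ has a largest torus $T$ and a largest unipotent subgroup $U$. The quotient $G/(T+U)$ is an abelian variety, and the groups $p^iU/p^{i+1}U$ are vector groups \cite{Serre}. This gives a filtration of $G$ that is stable under all endomorphisms. For large $N$ the group $S=p^NG$ is semiabelian, and $G=S+U$. The $\F_q$-endomorphisms of a vector group $H$ act faithfully on $\Hom_{\F_q}(H,\Ga)$, a free $\F_q[F]$-module of finite rank. Multiplying relations that hold on the graded pieces, we find:
\begin{equation}\label{integral}
\End_{\F_q}(G)\text{ is integral over }\Z[F],\text{ and }F\Z[F]\text{ contains a power of }p.
\end{equation}

\subsection*{Sequences}
An \emph{exponential sum} is a sequence $\sum m_\mu\mu^n$, where $\mu$ runs over finitely many nonzero algebraic numbers and the $m_\mu$ are algebraic. In \eqref{formula} we may assume that no ratio $\lambda_i/\lambda_j$ with $i\neq j$ is a root of unity.

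\begin{lemma}\label{analysis}
Let $g$ be a confined map satisfying \eqref{formula}, normalised in this way. Then $\zeta_g^*$ is root-rational. If some $c_i$ is not periodic, then $\zeta_g$ has a natural boundary up to a root-rational factor.
\end{lemma}

\begin{proof}
We begin with a congruence argument as in \cite{Minton}. Fix $j\geqslant1$. Put $a_n=g_n$ if $p^j\nmid n$, and $a_n=0$ otherwise. Then $a_n=\sum m_\mu\mu^n$ is an exponential sum, and $a_{rn}\equiv a_n\pmod r$ for all primes $r\neq p$. Let $\varphi$ be an automorphism of a Galois number field containing all $\mu$ and $m_\mu$. Reduction modulo the infinitely many primes with Frobenius element $\varphi$ gives
\[
\sum m_\mu\varphi(\mu)^n=a_n=\sum\varphi(m_\mu)\varphi(\mu)^n.
\]
Hence all $m_\mu$ are rational. For $j=1$ this proves the first claim.

Now let $c_1$ be nonperiodic, with $|\lambda_1|$ as large as possible. The terms with $|\lambda_i|>|\lambda_1|$ form an exponential sum $\sum e_\mu\mu^n$. For $|\mu|>|\lambda_1|$ we have $m_\mu=e_\mu-p^{-j}\sum_\omega e_{\mu\omega}$, where $\omega^{p^j}=1$. For large $j$ some $e_{\mu\omega}$ vanishes, and then $e_\mu=m_\mu-m_{\mu\omega}\in\Q$. So these terms contribute a root-rational factor. Let $b_n$ be the sum of the remaining terms.

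For $|\omega|=1$ and $p$-periodic $c$, put $\widehat c(\omega)=\lim_{r\to1^-}(1-r)\sum_n c(n)(r\omega)^n$. If $M=M'p^{j_0}$ with $p\nmid M'$ is a modulus for $c$, then
\[
c(n)=d_0(n)+\sum_{j>j_0}\mathbf 1_{p^j\mid n}\,d_j(n),
\]
where $d_0$ has period $M$ and the other $d_j$ are uniformly bounded of period $M'$. The limit can be taken termwise. It is zero unless $\omega$ is a root of unity. If $\omega'$ is an $M'$-th root of unity and $\omega''$ has exact order $p^i$ with $i>j_0$, then
\[
\widehat c(\omega'\omega'')=\sum_{j\geqslant i}p^{-j}\widehat{d_j}(\omega').
\]
For $c=c_1$, infinitely many $d_j$ are nonzero. So for some $\omega'$ these tails are nonzero for infinitely many $i$, and $\widehat{c_1}(\omega)\neq0$ for a dense set of roots of unity $\omega$. By our normalisation, $(1-r)\sum b_n(r\omega/\lambda_1)^n$ tends to $\widehat{c_1}(\omega)$. Thus $\sum b_nz^n$ converges for $|z|<1/|\lambda_1|$ and has no meromorphic continuation across any arc of that circle. The same follows for $\exp\sum b_nz^n/n$.
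\end{proof}

\subsection*{Fixed points on groups}
Let $\tau$ be a confined isogeny of $H$, and let $\Gamma\subseteq\Aut(H)$ be a finite group with $\tau\Gamma=\Gamma\tau$. Then $\tau$ induces an automorphism of $\Gamma$, and we form the group $\Delta=\Gamma\rtimes\tau^{\Z}$. Some $\tau^m$ is central in $\Delta$. Every $\delta=\gamma\tau^n$ with $n\geqslant1$ has an iterate in common with $\tau$, so it is confined. On an irreducible representation of $\Delta$ over an algebraically closed field, $\tau^m$ is a scalar $\xi^m$. The eigenvalues of $\gamma\tau^n$ there are $\omega\xi^n$, with roots of unity $\omega$ that depend only on $\gamma$ and $n\bmod m$.

For trivial $\Gamma$, a more precise form of the next formula is in \cite{BCHbook}.

\begin{lemma}\label{groups}
For $\delta=\gamma\tau^n$ with $n\geqslant1$, put $D(\delta)=|\det(\delta-1\mid V_\ell H)|$. Then $D$ is the restriction of a virtual character of $\Delta$, and
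\[
\#\Fix(\delta\mid H)=D(\delta)\,c_H^n\,u(\delta).
\]
Here $c_H\geqslant1$ is algebraic, $0<u\leqslant1$, and each $n\mapsto u(\gamma\tau^n)$ is $p$-periodic. Either $u=1$ identically, or for all sufficiently divisible $M$ we have $u(\gamma\tau^{pM})\leqslant u(\gamma\tau^M)$, with strict inequality for $\gamma=1$.
\end{lemma}

\begin{proof}
The function $\det(1-\delta\mid V_\ell H)$ is a virtual character, and the abelian quotient contributes a positive factor to it. Let $E$ be the expanding subspace of $\tau^m$ in the real cocharacter space of the torus. As in \cite{DD}, the sign of the toric factor is that of $(-1)^{\dim E}\det(\delta\mid E)$. Hence $D$ is a virtual character.

The number of points in the kernel of an isogeny $\beta$ is multiplicative along the filtration of $H$. On a torus it is $|\det\beta|\,|\det\beta|_p$, computed on cocharacters. On an abelian variety it is $\deg(\beta)\,|\det\beta|_p$, computed on the Dieudonn\'e module of the formal group. On a vector group it is $|\det\beta|_\infty|\det\beta|_0$, computed on the $\F_q[F]$-module above, where $|F|_\infty=p$ and $|F|_0=1/p$. Thus $\#\Fix(\delta\mid H)/D(\delta)$ is a finite product of factors $|\omega\xi^n-1|$ in local fields of residue characteristic $p$. No $\xi$ is a root of unity, since $\tau$ is confined.

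The factors with $|\xi|\neq1$ equal $\max(1,|\xi|)^n$ and make up $c_H^n$. The others make up $u$. In those, after enlarging $m$ and changing $\omega$, we may assume that $|\xi-1|<1$. If $v_p(n)$ is large, the factor equals $|\omega-1|$ for $\omega\neq1$, and it is a strictly decreasing function of $v_p(n)$ for $\omega=1$. The function $\nu\mapsto|\omega\xi^\nu-1|$ has no zero on $\Z_p\setminus\{0\}$, so it is locally constant there. The factor is therefore periodic on each set where $v_p(n)$ is bounded. The remaining claims follow.
\end{proof}

Call $H$ \emph{distorted} if $u$ is not identically $1$. Put $\Lambda(H)=c_H\prod\max(1,|\xi|)$, where $\xi$ now runs over the eigenvalues of $\tau$ on $V_\ell H$.

\begin{remark}\label{mult}
Taking $n$-th roots for $p\nmid n$ recovers $c_H$ from the formula. So $c_H$, $u(\tau^n)$ and $\Lambda(H)$ are invariant under equivariant isogenies and multiplicative in exact sequences. In particular, an extension is distorted exactly when the subgroup or the quotient is. Distortion is unchanged by iteration.

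If $\tau=F_N$ with $N>0$, then $H$ is undistorted and $\Lambda(H)=p^{N\dim H}$. In general $\Lambda(H)>1$ for $H\neq0$. For semiabelian groups this is Kronecker's theorem. For a vector group, $\Lambda(H)=1$ would force the characteristic polynomial over $\F_q[F]$ to have constant coefficients, contradicting confinedness. Finally, for semiabelian groups and for $\Ga$, the number $1/u(\tau^n)$ is the inseparable degree of $\tau^n-1$. In these cases undistorted means coseparable.
\end{remark}

\subsection*{Groups of Frobenius type}
Let $\sigma$ be any isogeny of $G$. For $s\in\Q_{\geqslant0}$, let $G_s$ be the reduced identity component of $\ker(\sigma^m-F_{sm})$ for sufficiently divisible $m$. Consider the endomorphisms
\[
\Phi=\prod_{s\in I}(\sigma^m-F_{sm}),\qquad I\subset\Q_{\geqslant0}\text{ finite}.
\]
They are directed by divisibility, so $\Phi(G)$ stabilises at a subgroup $G^\flat$. The operation $\flat$ preserves equivariant inclusions and surjections, and is unchanged by iteration.

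We say that $G$ is \emph{of Frobenius type} if $G^\flat=0$. Since $F_a-F_b$ is an isogeny for $a\neq b$, Lagrange interpolation shows that $\prod G_s\to G$ has finite kernel, and that it is surjective exactly when $G$ is of Frobenius type. In that case $\sigma$ is bijective. An example is a \emph{Frobenius space}, by which we mean a finite product $A=\prod_{a\geqslant0}\Ga^{N_a}$ with the map $\theta=\prod F^a$.

\begin{lemma}\label{semi}
A periodic subgroup of $G^\flat$ that is of Frobenius type is semiabelian.
\end{lemma}

\begin{proof}
The unipotent part of $G^\flat=S^\flat+U^\flat$ is $U^\flat$. If $p^k$ kills $U$, then $(\sigma^m-F_{sm})^2$ divides $\sigma^{mp^k}-F_{smp^k}$ on $U$, by the binomial theorem. Hence $\Phi^2(U)=\Phi(U)=U^\flat$ for all large $\Phi$. So every $\Phi$ is an isogeny of $U^\flat$, and kills no nonzero connected subgroup of it.
\end{proof}

The following fact about partial Frobenius maps is well known.

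\begin{lemma}\label{product}
Let $a_1,\dots,a_k\geqslant0$ be distinct integers. A subvariety $Z\subseteq\prod Y_i$ that is periodic under $\prod F^{a_i}$ is a product of subvarieties of the $Y_i$.
\end{lemma}

\begin{proof}
Passing to an iterate and enlarging $q$, we may assume that $Z$ is invariant and dominates each $Y_i$. Choose transcendence bases of the fields $\F_q(Y_i)$. If $Z\neq\prod Y_i$, their union contains a minimal set $y_1,\dots,y_l$ that is algebraically dependent on $Z$. Let $y_j$ come from $Y_{i(j)}$; at least two indices $i(j)$ occur. The irreducible relation $P$ among the $y_j$ defines a hypersurface that is invariant under the homeomorphism $(y_j)\mapsto(y_j^{q^{a_{i(j)}}})$ of $\A^l$. So the pullback of $P$ is a constant times some $P^e$. Comparing degrees in each variable gives $q^{a_{i(j)}}=e$ for all $j$, a contradiction.
\end{proof}

\section{Dynamics on the boundary}\label{deg}

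\begin{proposition}\label{key}
Let $\sigma$ be an isogeny of $G$ and $X\subseteq G$ an invariant subvariety. Let $f\colon V\to V$ be a morphism, $\pi\colon X\dashrightarrow V$ a dominant rational map with $\pi\sigma=f\pi$, and $W\subsetneq V$ an invariant subvariety. Then there are $m\geqslant1$, a Frobenius space $(A,\theta)$, a subvariety $Z\subseteq G\times A$ invariant under $\sigma^m\times\theta$, and a dominant rational map $Z\dashrightarrow W$ that intertwines $\sigma^m\times\theta$ with $f^m$.

If the closure of the graph of $\pi$ contains $\{0\}\times W$, one can take $Z\subseteq\{0\}\times A$.
\end{proposition}

\subsection*{Preliminary results on orbits of arcs}
Let $R$ be a domain over $\F_q$, let $R'$ be its perfect closure, and let $\kappa$ be an algebraically closed field containing $R$ and $K$. We work in the field $\kappa(\!(t^{\Q})\!)$ of series with well-ordered support. We use Neumann's lemma \cite{Neumann}: a finite sum of well-ordered subsets of $\Q$ is well-ordered, and each of its elements has finitely many representations. The same holds for the semigroup generated by a well-ordered set of positive numbers.

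Consider points $y$ of two kinds, with coordinates defined over $\F_q$.
\begin{enumerate}[(a)]
\item $y\in G(R[[t]])$ vanishes at $t=0$. The coordinates are local parameters at $0$.
\item $y\in U(R[t^{-1}])$ vanishes at $t^{-1}=0$. The coordinates are the off-diagonal entries for an embedding of $U$ into the unitriangular $d\times d$ matrices.
\end{enumerate}

\begin{lemma}\label{arcs}
After replacing $\sigma$ by an iterate, there are a finite set $I\subset\Z$ and a well-ordered set $E\subset\Q$ such that
\[
\sigma^ny=\sum_{a\in I}F^{an}y_a(n)\qquad(n\geqslant0),
\]
where each coordinate of $y_a(n)$ has the form $\sum_{e\in E}b_e(n)t^e$ with periodic functions $b_e\colon\Z_{\geqslant0}\to R'$. In case \textup{(a)}, $I\subset\Z_{\geqslant0}$ and $E\subset\Q_{>0}$. In case \textup{(b)}, the $y_a(n)$ lie in $U$ and $E\subset\Q_{<0}$.
\end{lemma}

\begin{proof}
In case (a), put $\OO=\Z[F,\sigma]\subseteq\End(G)$ and $\varpi=F$. In case (b), put $\OO=\Z[F^{-1},F^{-k}\sigma]\subseteq\End_{\F_q}(U)[1/F]$ with $k$ large, and $\varpi=F^{-1}$. By \eqref{integral}, $\OO$ is a finite $\Z[\varpi]$-module and $\OO/\varpi\OO$ is finite. Let $\widehat\OO$ be the $\varpi$-adic completion. Then $\mathcal Q=\widehat\OO[1/\varpi]$ is Artinian, and its residue fields are local fields. By flatness $\sigma$ is not a zero divisor in $\mathcal Q$, so it is a unit.

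Replace $\sigma$ by a power, keeping $\OO$, so that $|\sigma|$ is an integral power of $|F|$ in each residue field. Then $\sigma=v\sum_aF^a\varepsilon_a$, with orthogonal idempotents $\varepsilon_a$ of sum $1$ and with $|v|=1$ in each residue field. In case (a) we have $|\sigma|\leqslant1$, so $a\geqslant0$. The elements $v^{\pm1}$ and $\varepsilon_a$ are integral over $\widehat\OO$, and so lie in a compact subring. Thus the elements $\varepsilon_av^n$ lie in a fixed $\varpi^{-j_0}\widehat\OO$ and are periodic in $n$ modulo each $\varpi^j\widehat\OO$.

We claim that for $\alpha\in\varpi^{-j_0}\OO$, with any fixed $j_0$, the coordinates of $\alpha y$ are supported in a fixed well-ordered set, and each coefficient depends only on $\alpha$ modulo some $\varpi^j\OO$. In case (a) this follows from $\alpha y\equiv0\bmod t^{q^j}$ for $\alpha\in F^j\OO$.

In case (b), let $\beta_i$ be generators of $\OO$ as a $\Z[F^{-1}]$-module. Let $E_0$ be the finite set of negative exponents occurring in the $\beta_iy$. For $\alpha\in\varpi^j\OO$, the matrix $\alpha y$ is a product of powers of matrices $F^{-l}\beta_iy$ with $l\geqslant j$. Its exponents are therefore sums of fewer than $d$ elements of $\bigcup_{l\geqslant j}q^{-l}E_0$. These sums form a well-ordered set $E_j'$, which contains $0$ and shrinks to $\{0\}$ as $j\to\infty$. A given $e$ has finitely many decompositions $e'+e''$ in $E'_{-j_0}$, and for large $j$ the only possible $e''\in E_j'$ among them is $0$. This proves the claim.

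Hence $\alpha\mapsto\alpha y$ extends, coefficient by coefficient, to a homomorphism on $\mathcal Q$ that commutes with $F$. Take $y_a(n)=\varepsilon_av^ny$.
\end{proof}

\subsection*{Proof of Proposition \ref{key}}
\emph{Step 1: an arc.} Choose a finite extension of $K(X)$ over which the generic point of $X$ is the sum of a point of $S$ and a point of $U$. Choose a divisorial valuation of this field with centre $W$ on $V$. For the last assertion, choose it with centre $\{0\}\times W$ on the closure of the graph. On a smooth affine model the valuation is given by a smooth divisor $B=\{t=0\}$. After enlarging $q$, the completion along $B$ is $R[[t]]$ with $R=\F_q[B]$. Let $\kappa$ be an algebraic closure of $K(B)$, and let $b\in B(\kappa)$ be the generic point.

After shrinking $B$, the generic point of $X$ gives $x\in G(R(\!(t)\!))$, and
\[
x=r+\lambda(t)+y^++y^-.
\]
Here $r\in G(R)$, $\lambda$ is a cocharacter of $T$, and $y^+$, $y^-$ are of kinds (a), (b). For the summand in $S$, this follows from properness of $S/T$ and local triviality of $S\to S/T$. For the summand in $U$, use $R(\!(t)\!)=R[[t]]\oplus t^{-1}R[t^{-1}]$ and a filtration with quotients $\Ga$. In the situation of the last assertion we simply have $x=y^+$.

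Each $\sigma^nx$ is a generic point of $X$. As $f$ is a morphism, $\pi(\sigma^nx)$ specialises at $t=0$ to $w_n=f^n(w_0)\in W(\kappa)$, a generic point of $W$. Pass to an iterate for which Lemma~\ref{arcs} applies to $y^+$ and $y^-$, with a common set $I$. We may also assume that the numbers $q^a$ $(a\in I)$ and the eigenvalues of $\sigma$ on cocharacters generate a torsion-free group.

\emph{Step 2: an orbit closure.} The points
\[
z_n=\bigl(\sigma^nr,\ (F^{an}b)_{a\in I},\ w_n\bigr)\in(G\times B^I\times W)(\kappa)
\]
form an orbit of a map that is continuous for the Zariski topology over $K$. Among the infinite arithmetic progressions, choose one, $\mathcal N$, for which the closure $\widetilde Z$ of $\{z_n:n\in\mathcal N\}$ is minimal. Every subprogression then has the same closure. An iterate of the map is dominant on $\widetilde Z$ and so permutes its components. By minimality, $\widetilde Z$ is irreducible.

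Call a subset of $\mathcal N$ \emph{thick} if each of its tails gives a dense subset of $\widetilde Z$. Subprogressions are thick. Every finite partition of a thick set has a thick part, and we may discard those $n$ for which $z_n$ lies in a given proper closed subset of $\widetilde Z$.

\emph{Step 3: leading terms.} Let $G^\circ\subseteq G$ be the preimage of an affine open subset of $G/(T+U)$, chosen to meet the projection of $\widetilde Z$. It is affine and meets $X$. Let $P\in K[G^\circ]$ be nonzero on $X$. The translates of $P$ under $T\times U$ span a finite-dimensional space. We insert the expansions of Lemma~\ref{arcs} into $P(\sigma^nx)$ and take Taylor series at $\sigma^nr$. Whenever $\sigma^nr\in G^\circ$, this gives
\begin{equation}\label{expansion}
P(\sigma^nx)=\sum_{e\in\Sigma}Q_{e,n}(z_n)\,t^{e(n)}.
\end{equation}
Here $\Sigma$ is the set of functions of the form
\[
e(n)=\langle\chi,\sigma^n\lambda\rangle+\sum_{a\in I}e_aq^{an},
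\]
where $\chi$ lies in a finite set of characters of $T$ and the $e_a$ lie in a well-ordered subset of $\Q$. By Neumann's lemma, each function $e$ receives finitely many contributions. So $Q_{e,n}$ lies in the perfect closure of $K[G^\circ\times B^I]$ and is periodic in $n$, with a period that may depend on $e$.

Order $\Sigma$ by setting $e\leqslant e'$ if $e'-e$ is a nonnegative combination of the functions $q^{an}$. By Dickson's lemma for products of well-ordered sets, every upward closed subset of $\Sigma$ is generated by finitely many elements. Such subsets therefore satisfy the ascending chain condition. For $n\in\mathcal N$, let $\Sigma_n$ be the upward closure of $\{e:Q_{e,n}|_{\widetilde Z}\neq0\}$. These sets are not all empty. Choose $n_0$ with $\Sigma_{n_0}$ maximal, and let $e^{(1)},\dots,e^{(l)}$ be its minimal elements. On a subprogression through $n_0$, the $Q_{e^{(i)},n}$ are independent of $n$. There $\Sigma_n\supseteq\Sigma_{n_0}$, and hence $\Sigma_n=\Sigma_{n_0}$.

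By the Skolem--Mahler--Lech theorem, the numbers $e^{(i)}(n)$ are distinct for large $n$. Outside a proper closed subset of $\widetilde Z$, none of the $Q_{e^{(i)},n}$ vanishes. So on a thick set of $n$ the leading term of \eqref{expansion} is $Q(z_n)t^{e(n)}$, with $Q$ and $e$ fixed. The same holds for finitely many $P$ at once, if we choose all the subprogressions first.

The function $Q$ does not involve the factors of $B^I$ with $a<0$. Indeed, a contribution involving one of them has $\sum_{a<0}e_aq^{an}$ negative and tending to $0$, while the rest of $e(n)$ has bounded denominator. But $e(n)\in\Z$ for infinitely many $n$, because $P(\sigma^nx)\in\kappa(\!(t)\!)$.

\emph{Step 4: conclusion.} Let $\eta_i$ be coordinates on an affine open subset of $V$ meeting $W$. Write $\eta_i\circ\pi=P_i/P_0$ with $P_i\in K[G^\circ]$. By Step 3, on a thick set of $n$ each $\eta_i(w_n)$ is either always $0$ or always $Q_i(z_n)/Q_0(z_n)$. These identities therefore hold on $\widetilde Z$.

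Let $Z$ be the closure of the projection of $\widetilde Z$ to $G\times\prod_{a\geqslant0}B$, and embed $B$ in an affine space. We have shown that the projection $\widetilde Z\to W$, followed by a power of $F$, factors through a rational map $Z\dashrightarrow W$. This map is dominant, and it is equivariant for an iterate. If $r=0$, then $Z\subseteq\{0\}\times A$. \qed

\section{Subvarieties and quotients of groups}\label{quo}

\subsection*{Periodic subvarieties}
Let $X\subseteq G$ be periodic under an isogeny $\sigma$. Let $\langle X\rangle$ be the connected subgroup generated by $X-X$, and put $H_X=\langle X\rangle^\flat$. For semiabelian $G$ the next theorem follows from \cite{PR}. The difference map in its proof is the one used in \cite{Zhang}.

\begin{theorem}\label{stab}
We have $X+H_X=X$.
\end{theorem}

\begin{proof}
Pass to an iterate and divide $G$ by the full stabiliser of $X$. We may then assume that $X$ is invariant, has trivial stabiliser, and is not a point. We must show that $\langle X\rangle$ is of Frobenius type.

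For independent generic points $x_i$ of $X$, the decreasing sets $\bigcap_{i\leqslant k}(X-x_i)$ become stationary. Their limit stabilises $X$, so it is $\{0\}$. Hence for large $k$ the map
\[
X^{k+1}\to G^k,\qquad(x_0,\dots,x_k)\mapsto(x_1-x_0,\dots,x_k-x_0)
\]
is generically injective. Its inverse, followed by a power of $F$, is a dominant equivariant rational map from an invariant subvariety of $G^k$ to $X^{k+1}$. The closure of its graph contains $\{0\}\times W$, where $W\cong X$ is the diagonal. Proposition~\ref{key} gives an invariant subvariety $Z$ of a Frobenius space and a dominant map $\rho\colon Z\dashrightarrow X$, equivariant for an iterate. By Lemma~\ref{product}, $Z=\prod Z_a$.

Fix a point in every fact of $Z$ other than $Z_a$. On the resulting slice, some iterate of the map agrees with a power of Frobenius. The image of the slice therefore lies in a coset of $G_s$, with $s$ depending only on $a$. Two general points of $Z$ are joined by a chain of such slices within the domain of $\rho$. Hence $\langle X\rangle\subseteq\sum G_s$.
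\end{proof}

Put $\overline G=\langle X\rangle/H_X$. After translation by a periodic point, $X/H_X$ is a subvariety of $\overline G$. Consider its preimage under the isogeny $\prod\overline G_s\to\overline G$. An iterate of $\sigma$ acts there as a homeomorphism, so all components are periodic. They are translates of one another, and Lemma~\ref{product} shows that they are products. Thus
\begin{equation}\label{sum}
X/H_X=\sum_sX_s\quad\text{with subvarieties }X_s\subseteq\overline G_s.
\end{equation}

\subsection*{Quotients by rational maps}
A \emph{presentation} of a dominant morphism $g\colon W\to W$ consists of an isogeny $\sigma'$ of a group $G'$, an invariant subvariety $X\subseteq G'$, and a dominant map $\pi\colon X\dashrightarrow W$ with $\pi\sigma'=g^m\pi$ for some $m\geqslant1$. We say that it \emph{comes from} $(G,\sigma)$ if $G'=(G/N)\times A$ and $\sigma'=\sigma^k\times\theta$, for a $\sigma^k$-invariant connected subgroup $N$ and a Frobenius space $(A,\theta)$.

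\begin{proposition}\label{finite}
Suppose that $\sigma$ and $g$ are confined and that the periodic points of $g$ are dense. If $g$ has a presentation coming from $(G,\sigma)$, then it has one in which $\pi$ is generically finite and $\sigma'$ is confined.
\end{proposition}

\begin{proof}
Choose such a presentation with $\dim X$ minimal. We pass to iterates freely, and translate so that $0\in X$. Put $H=H_X$, and note that $H\subseteq(G/N)\times\{0\}$.

Suppose that $\dim X>\dim W$. Let $Y\subseteq X\times X$ be the closure of the relation of lying in the same component of a general fibre of $\pi$. It is defined by the algebraic closure of $K(W)$ in $K(X)$, so it is irreducible and invariant. It contains the diagonal, so $H_Y$ contains the diagonal copy of $H$. By Theorem~\ref{stab}, the fibres of $Y$ over $X$ satisfy $Y_{x+h}=Y_x+h$ for $h\in H$.

We claim that $Y_x\subseteq x+H$ for generic $x$. Otherwise one of the projections $X\to\overline G/\sum_{s'\neq s}\overline G_{s'}$ is nonconstant on $Y_x$. Some rational function on its image is then transcendental over $K(W)$, so a general level set of that function in $X$ has a component dominating $W$. Every subvariety of $\overline G/\sum_{s'\neq s}\overline G_{s'}$ is periodic, and $\sigma'$ is a homeomorphism of $X/H$. This component is therefore periodic, contradicting minimality.

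Thus $Y_x=x+N_x$ with $N_x\subseteq H$. For general $h\in N_x$ we have $Y_x=Y_{x+h}=Y_x+h$, so $N_x$ is a connected subgroup of positive dimension. Let $L\subseteq H$ be the image of $\langle Y\rangle$ under $(x,x')\mapsto x'-x$. It contains $N_x$. The group $H_Y\subseteq H\times H$ maps onto $L^\flat$ and contains the diagonal. Hence it contains $0\times L^\flat$, and $L^\flat\subseteq N_x$.

If $L^\flat=0$, then $L$ is semiabelian by Lemma~\ref{semi}. In that case $N_x$ is the closure of its torsion points, so it is independent of $x$ and equals $L$. In either case, $\pi$ is invariant under a nonzero connected invariant subgroup of $H$. Dividing by it contradicts minimality. So $\pi$ is generically finite.

Write $G'=G''\times A_0$, where $A_0$ is the factor of $A$ on which $\theta$ is the identity. The map on $G''$ is confined. By \eqref{sum}, $X=X''\times X_0$ with $X_0\subseteq A_0$. Restrict $\pi$ to a finite surjection between dense open subsets. The fibre over a periodic point is finite and is mapped into itself by an iterate, so it contains a periodic point $(x'',x_0)$. All points of $\{x''\}\times X_0$ have the same period. Since $g$ is confined, $X_0$ is a point, and we can omit $A_0$.
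\end{proof}

\subsection*{Quotients by finite groups}
A \emph{block} consists of a confined isogeny $\tau$ of an algebraic group, a finite group $\Gamma$ of automorphisms with $\tau\Gamma=\Gamma\tau$, and a subvariety $X$ stable under $\tau$ and $\Gamma$. For a closed subset $X'$ stable under both, orbit counting gives
\begin{equation}\label{burnside}
N_n(X'):=\#\Fix(\tau^n\mid\Gamma\backslash X')=\frac1{|\Gamma|}\sum_{\gamma\in\Gamma}\#\Fix(\gamma\tau^n\mid X').
\end{equation}

\begin{proposition}\label{symm}
Let $g\colon W\to W$ have a generically finite presentation by $X_1\subseteq G'$, with $\sigma'$ confined. Then there is a block $(\tau,\Gamma,X)$ in a power of $G'$ with the following properties.
\begin{enumerate}[\upshape(i)]
\item An iterate of $\tau$ is an iterate of $\sigma'$ acting diagonally, and $X$ dominates $X_1$ under the first projection.
\item For every dense open $W_0\subseteq W$ there are a dense open $W_1\subseteq W_0$ and a stable closed $X'\subsetneq X$ such that, for all $n$, the number of fixed points of $g^n$ whose orbit meets $W_1$ is $N_n(X)-N_n(X')$.
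\end{enumerate}
\end{proposition}

\begin{proof}
For generic $w$, the size of $\sigma'^k(\pi^{-1}w)$ is nonincreasing in $k$. Fix $k$ for which it has reached its limit $e$, and call this set $E(w)$. Then $\sigma'E(w)\subseteq E(g^mw)$, with equality because both sets have size $e$. Put
\[
\iota(w)=\bigl(E(w),E(gw),\dots,E(g^{m-1}w)\bigr)\in\mathfrak S_e^m\backslash(G'^e)^m.
\]
Then $\iota g=\tau_0\iota$, where $\tau_0(z_0,\dots,z_{m-1})=(z_1,\dots,z_{m-1},\sigma'z_0)$. Let $X$ be the locus over $K$ of one ordering of $\iota(w)$, and let $\Gamma$ be its stabiliser in $\mathfrak S_e^m$. We have $\tau_0X=\gamma X$ for some $\gamma\in\mathfrak S_e^m$. With $\tau=\gamma^{-1}\tau_0$ we obtain a block satisfying (i).

Put $Z=\Gamma\backslash X$. After composition with a power of $F$, the map $\iota$ lifts to a dominant equivariant rational map $W\dashrightarrow Z$. Applying $\pi$ to the first coordinate gives an equivariant map $\rho\colon Z\dashrightarrow W$, and $\rho\iota=F^jg^{mk}$ for some $j$. It follows that $\iota\rho=F^j\tau^{mk}$.

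Shrink $W_0$ into the domain of $\iota$, and let $Z_0$ be the domain of $\rho$. Composing $\rho$ with a power of $F$, we may assume that $F^j$ preserves $W_0$ and $Z_0$. By equivariance, $\iota$ extends to all cycles meeting $W_0$, and $\rho$ to all cycles meeting $Z_0$. Let $W_1$ be the open set of those $w\in W_0$ for which the orbit of $\iota(w)$ meets $Z_0$. Define $Z_1\subseteq Z_0$ symmetrically.

Then $\iota$ maps the union of the cycles meeting $W_1$ to the union of the cycles meeting $Z_1$, and $\rho$ maps back. Both composites are bijections of these sets, so $\iota$ is an equivariant bijection between them. Take for $X'$ the preimage of $\bigcap_{n\geqslant0}\tau^{-n}(Z\setminus Z_1)$.
\end{proof}

\section{Proofs of Theorems \ref{A} and \ref{B}}\label{proofs}

\subsection*{Preliminary results on blocks}
Let $(\tau,\Gamma,X)$ be a block. The group $H=H_X$ is stable under $\tau$ and $\Gamma$. Put $\overline X=X/H$. Since $\tau$ is confined, only $s>0$ occur in \eqref{sum}. Define
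\[
\overline\Lambda=p^{\sum s\dim X_s},\qquad\Lambda(X)=\overline\Lambda\cdot\Lambda(H).
\]
For a subvariety that is only invariant under $\tau^k$, take the $k$-th root of the value for $\tau^k$.

\begin{lemma}\label{trace}
Let $\chi$ be the virtual character of $\Delta=\Gamma\rtimes\tau^{\Z}$ given by $H_c^*(\overline X,\overline{\Q}_\ell)$. Then
\begin{equation}\label{block}
N_n(X)=\frac1{|\Gamma|}\sum_{\gamma\in\Gamma}\chi(\gamma\tau^n)\,D(\gamma\tau^n)\,c_H^n\,u(\gamma\tau^n).
\end{equation}
Each $\chi(\gamma\tau^n)$ is a nonnegative exponential sum in $n$, with bases of modulus at most $\overline\Lambda$. For large $n$ that are sufficiently divisible, $\chi(\tau^n)\gg\overline\Lambda^n$.
\end{lemma}

\begin{proof}
Let $\delta=\gamma\tau^n$. As $\delta-1$ is surjective on $H$,
\[
\#\Fix(\delta\mid X)=\#\Fix(\delta\mid\overline X)\cdot\#\Fix(\delta\mid H).
\]
By \eqref{burnside} and Lemma~\ref{groups}, equation \eqref{block} follows from the trace formula $\#\Fix(\delta\mid\overline X)=\chi(\delta)$, which we now prove.

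Let $\widetilde X$ be the preimage of $\overline X$ in $\prod\overline G_s$. The map $\delta$ is affine on $\overline G$. Both sides of the trace formula are averages of the same quantities on $\widetilde X$ over the affine lifts of $\delta$. Each lift is a product of affine maps $\delta_s$, and has an iterate $\prod F^{a_s}$ with distinct $a_s>0$. By Lemma~\ref{product}, all components of a stable closed subset are products. Additivity, induction on the dimension and the K\"unneth formula reduce us to a finite self-map $\varphi$ of a variety with $\varphi^m=F^a$ for some $m,a>0$.

By Fujiwara's theorem \cite{Fujiwara}, for any proper self-map $\psi$ over $\F_q$, the trace on $H_c^*$ counts the fixed points of $F^j\psi$ for all large $j$. So the trace formula holds for $\varphi^r$ for all large primes $r$. By \cite{Deligne}, the eigenvalues of $F$ on $H_c^i$ are algebraic, of modulus at most $q^{i/2}$. Let $r$ split completely in a number field containing the eigenvalues of $\varphi$. Then both sides of the formula for $\varphi^r$ are congruent modulo $r$ to the corresponding sides for $\varphi$. There are infinitely many such $r$, so the formula holds for $\varphi$.

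The same reduction bounds the eigenvalues of $\tau$ by $\overline\Lambda$. The lower bound follows from \eqref{sum} and the Lang--Weil estimate.
\end{proof}

\begin{lemma}\label{growth}
If $Y\subsetneq X$ is a periodic subvariety, then $\Lambda(Y)<\Lambda(X)$.
\end{lemma}

\begin{proof}
Iterate and translate so that $Y$ is invariant and contains $0$. Dividing the group by $H_Y\subseteq H$ divides both sides by $\Lambda(H_Y)$, so we may assume $H_Y=0$. Then $Y=\sum Y_s$. The projection to $\overline G$ maps $Y_s$ into a translate of $X_s$, with fibres of dimension at most $\dim H_s$. Hence $\dim Y_s\leqslant\dim X_s+\dim H_s$, and Remark~\ref{mult} gives
\[
\Lambda(Y)\leqslant\Lambda(X)\big/\Lambda\bigl(H/\textstyle\sum H_s\bigr).
\]
If $\Lambda(Y)=\Lambda(X)$, then $H=\sum H_s$ and all the dimension inequalities are equalities. This would give $\dim Y=\dim X$.
\end{proof}

For a sequence $a=(a_n)$, let $[k]a$ be the sequence with $n$-th term $ka_{n/k}$ if $k\mid n$, and $0$ otherwise. On zeta functions this replaces $z$ by $z^k$.

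\begin{lemma}\label{closed}
If $X'\subsetneq X$ is closed and stable, then $N(X')$ is an integer combination of sequences $[k]N(Y)$, for blocks $(\gamma\tau^k,\Gamma_Y,Y)$ with $Y\subseteq X'$.
\end{lemma}

\begin{proof}
Replace $X'$ by the closure of its periodic points, so that $\tau$ and $\Gamma$ permute its components. Let $X''$ be the union of their pairwise intersections. Choose one component $Y$ from each orbit of $\Delta$. Let $\Gamma_Y$ be its stabiliser in $\Gamma$, and let $k\geqslant1$ be minimal such that some $\gamma\tau^k$ preserves $Y$. Then
\[
N(X')-N(X'')=\sum_Y[k]\bigl(N(Y)-N(Y\cap X'')\bigr).
\]
Conclude by induction on $\dim X'$.
\end{proof}

\subsection*{Proof of Theorem \ref{B}}
We first show that there is a finite decomposition
\begin{equation}\label{decomp}
(g_n)=\sum_i[k_i]\bigl(N(X^{(i)})-N(X'^{(i)})\bigr),
\end{equation}
with blocks $X^{(i)}$ and stable closed subsets $X'^{(i)}\subsetneq X^{(i)}$.

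Replace $C$ by the closure of its periodic points, so that $f$ permutes its components. Let $W$ be a component, of period $k$. Then $f^k|_W$ has a presentation coming from $(G,\sigma)$. This is given if $W=V$, and follows from Proposition~\ref{key}, applied to iterates, otherwise. Apply Propositions~\ref{finite} and~\ref{symm}, with $W_0$ disjoint from the other components. The cycles meeting $W_1$ contribute one term of \eqref{decomp}. The other cycles are those of the smaller closed set $\bigcap_{n\geqslant0}f^{-n}(C\setminus W_1)$. Noetherian induction proves \eqref{decomp}.

Part (i) now follows from Lemmas~\ref{trace} and~\ref{closed}, and part (ii) from Lemma~\ref{analysis}. For part (iii), call a block $X$ distorted if $H_X$ is distorted. If $X$ is undistorted, so is every block $Y\subseteq X$ of Lemma~\ref{closed}, because $H_Y\subseteq H_X$.

\emph{Suppose that no $X^{(i)}$ is distorted.} For each block that occurs, $u=1$. Then \eqref{block} is the average of a virtual character of $\Delta$ over the coset $\Gamma\tau^n$. This average is the trace of $\tau^n$ on the virtual space of $\Gamma$-invariants, so it is an exponential sum with integer coefficients. Hence $\zeta_g$ is rational.

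\emph{Suppose that some $X^{(i)}$ is distorted.} Let $M$ be sufficiently divisible, and restrict $n$ to multiples of $M$. Write $g_n$ out using \eqref{decomp}, Lemma~\ref{closed} and \eqref{block}. For $j=0,1$, define $g_n^{(j)}$ by replacing every factor $u$ with its value at $n=p^jM$. This is an exponential sum in $n/M$, and it equals $g_n$ when $v_p(n/M)=j$.

We claim that $g_n^{(0)}>g_n^{(1)}$ for infinitely many $n$. Finitely many eigenvalues on Tate modules occur, and none is a root of unity. By equidistribution, there are infinitely many $n$ for which all their relevant powers stay a fixed distance from $1$. Consider such $n$.

The undistorted terms of \eqref{decomp} contribute nothing to $g_n^{(0)}-g_n^{(1)}$. For a distorted block $X^{(i)}$, every $\gamma$ in \eqref{block} contributes a nonnegative amount, by Lemmas~\ref{groups} and~\ref{trace}. The element $\gamma=1$ contributes $\gg\Lambda(X^{(i)})^{n/k_i}$. By Lemma~\ref{growth}, the contribution of $X'^{(i)}$ is exponentially smaller. This proves the claim.

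If all coefficients in the normalised formula \eqref{formula} were periodic, $g_n$ would be an exponential sum. For sufficiently divisible $M$, the bases of $g_n$, $g_n^{(0)}$ and $g_n^{(1)}$, viewed as sums in $n/M$, generate a torsion-free group. Such sums are determined by their values on any infinite progression. This would give $g_n^{(0)}=g_n=g_n^{(1)}$, contrary to the claim. By Lemma~\ref{analysis}, $\zeta_g$ has a natural boundary up to a root-rational factor.

It remains to compare with $\sigma$. If $G$ is undistorted, so are the groups $G'$ of Proposition~\ref{finite}, their powers, and their periodic subgroups, by Remark~\ref{mult}. We are then in the first case.

Suppose instead that $G$ is distorted, $C=V$ and $\dim V=\dim G$. Begin the construction of \eqref{decomp} by applying Proposition~\ref{symm} directly to $\pi\colon G\dashrightarrow V$. The resulting block $X$ dominates $G$, so $H_X$ maps onto $G^\flat$. The group $G^\flat$ is distorted, since $G/G^\flat$ is of Frobenius type and hence undistorted. We are then in the second case.

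Taking $f=\sigma$ shows in particular that $\zeta_\sigma$ is rational exactly when $G$ is undistorted. This completes (iii). Together with Remark~\ref{mult}, it also proves the remark after Theorem~\ref{A}. \qed

\subsection*{Proof of Theorem \ref{A}}
Since $\sigma-1$ is surjective, $x\mapsto\sigma(x)+h$ is conjugate to $\sigma$ by a translation. Composing that translation with $G\to\Gamma\backslash G\subseteq V$ gives a dominant map $\pi$ with $\pi\sigma=f\pi$, and $\dim V=\dim G$. Apply Theorem~\ref{B} with $C=V$. \qed

\end{document}
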